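\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,xcolor,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\GQ}{\mathfrak{G}^{Q}}
\newcommand{\model}{\mathfrak{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
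\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\bpi}{\overline{\pi}}
\newcommand{\bt}{\overline{t}}
\newcommand{\val}[1]{\bigl\langle #1 \bigr\rangle}
\newcommand{\vx}[1]{\mathtt{#1}}

\begin{document}
\title[Quantum Grothendieck polynomials and lattice models]{Quantum double Grothendieck polynomials\\ and colored lattice models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express every quantum double Grothendieck polynomial as the partition function of a colored vertex model.
The model contains the Buciumas--Scrimshaw model as its classical limit, and its states of lowest order are the quantum bumpless pipe dreams of Le, Ouyang, Tao, Restivo, and Zhang.
Its new feature is that a vertical edge carries a set of rising pipes, and we show that the size of these sets cannot be bounded.
We then give a second form of the model whose weights are polynomials in the variables of Lenart and Maeno.
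By specializing it, we obtain a formula for every Schubert class in the equivariant quantum K-theory of every partial flag variety of type $A$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Many families of polynomials in algebraic combinatorics are partition functions of lattice models.
Such a description gives a combinatorial formula and, by cutting the lattice, a branching rule.
For Grothendieck polynomials, the connection goes back to Fomin and Kirillov~\cite{FK94} and Lascoux~\cite{Lascoux02}, and it has been developed further in~\cite{frozenpipes,BS20,GK17,MS13}.
Buciumas and Scrimshaw~\cite[Thm.~3.4]{BS20} obtained each double Grothendieck polynomial from a colored six-vertex model.
The states of their model are the bumpless pipe dreams of Lam, Lee, and Shimozono~\cite{LLS21}, in the K-theoretic form due to Weigandt~\cite{Weigandt21}.

Double Grothendieck polynomials represent the Schubert classes in the equivariant K-theory of the complete flag variety.
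This ring has a deformation, the equivariant quantum K-theory ring, which records information about rational curves.
Lenart and Maeno~\cite{LM06} defined quantum double Grothendieck polynomials $\GQ_w$, and Maeno, Naito, and Sagaki~\cite{MNS23} proved that they represent the Schubert classes in the deformed ring.
Their cohomological limits are the quantum double Schubert polynomials.
Le, Ouyang, Tao, Restivo, and Zhang~\cite{LOTRZ} wrote the latter as sums over quantum bumpless pipe dreams, in which a pipe is allowed to move upward.
Thus there are bumpless formulas in K-theory and in quantum cohomology, but, as far as we know, none has been given in quantum K-theory.

In this paper, we give such a formula.
Our main result (Theorem~\ref{thm:main}) is a colored lattice model on an $n \times n$ grid, with the boundary conditions of~\cite{BS20}, that computes $\GQ_w$ for every $w \in S_n$.
It has twelve types of vertices, seven of which extend those of~\cite{BS20}.
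Both the theorem of Buciumas and Scrimshaw and the theorem of~\cite{LOTRZ} follow from it (Corollary~\ref{cor:qbpd} and Remark~\ref{rem:classical}).
The model is not obtained by allowing nonreduced tilings with the tiles of~\cite{LOTRZ}.
Instead, any number of pipes may rise along one vertical edge, where they behave as a priority queue, and Proposition~\ref{prop:unbounded} shows that this is forced.
Our proof removes one column at a time, following the idea of Lascoux's branching rule~\cite{Lascoux02}, and rests on an identity in the $0$-Hecke algebra.

The weights in Theorem~\ref{thm:main} have poles at $Q_i = 1$, where the $Q_i$ are the quantum parameters.
In the second part of the paper, we remove these poles by changing the parameters and the right boundary condition (Theorem~\ref{thm:polynomial}).
We can then set any of the $Q_i$ equal to $1$.
Combined with results of Kato~\cite{Kato19} and the quantum K Whitney relations~\cite{AHMOX,GMSXZZ,HK24}, this gives the Schubert classes of all partial flag varieties (Theorem~\ref{thm:partial}).
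Representatives of these classes were previously described by divided difference operators~\cite{AHMOX}.

Recent work on equivariant quantum K-theory includes Pieri rules for flag varieties~\cite{FGLX26,NNS26,Samuel26} and lattice model formulas for the structure constants of Grassmannians~\cite{GKM26}.
These concern products of Schubert classes, and we do not use them.
Samuel~\cite{Samuel26} also expands $\GQ_w$ as a signed sum of products of elementary factors, as a step in a multiplication algorithm.
We point out two limitations of our results.
The model of~\cite{BS20} satisfies a Yang--Baxter equation, whereas we do not construct an $R$-matrix for our model.
Also, like the formula of~\cite{LOTRZ}, our formulas are not free of cancellation.

Section~\ref{sec:background} collects the definitions and the results that we quote.
Section~\ref{sec:model} contains the model, the proof of the main theorem, and the comparison with bumpless pipe dreams.
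Section~\ref{sec:polynomial} treats the polynomial model and partial flag varieties.

\section{Background}
\label{sec:background}

Fix a positive integer $n$, and write $[k] = \{1, \dotsc, k\}$.
We denote the simple transpositions of $S_n$ by $s_j$, the length of $w \in S_n$ by $\ell(w)$, and the longest element by $w_0$.

\subsection{Divided difference operators}

Let $R$ be a commutative ring, and let $s_j$ act on $R[Y_1, Y_2, \dotsc]$ by exchanging $Y_j$ and $Y_{j+1}$.
The \defn{Demazure operators} are
\[
\pi_j f := \frac{Y_j \, s_j f - Y_{j+1} f}{Y_j - Y_{j+1}},
\qquad\qquad
\bpi_j := \pi_j - 1.
\]
They satisfy the \defn{$0$-Hecke relations}, namely the braid relations and $\pi_j^2 = \pi_j$.
Hence $\pi_\gamma$ is defined for any permutation $\gamma$ by means of a reduced word, and $\pi_\gamma \pi_j$ equals $\pi_{\gamma s_j}$ if $\gamma(j) < \gamma(j+1)$ and $\pi_\gamma$ otherwise.
The $\bpi_j$ also satisfy the braid relations.

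We identify $R[Y_1, Y_2]$ with $R[Y] \otimes R[Y]$ and write $\pi = \pi_1$ and $\bpi = \bpi_1$.
For $f, g \in R[Y]$, $F \in R[Y_1, Y_2]$, and $y \in R$, the definition gives
\begin{gather}
\label{eq:pi_basic}
\pi(f \otimes f) = f \otimes f,
\qquad
\pi(Yf \otimes f) = 0,
\qquad
\pi(Yf \otimes g) = -\pi(Yg \otimes f),
\\
\label{eq:pi_leibniz}
\pi\bigl((y - Y_1) F\bigr) = y F + (y - Y_2) \, \bpi F.
\end{gather}

\subsection{Quantum double Grothendieck polynomials}

We follow the conventions of~\cite{MNS23}, writing $X_i = 1 - x_i$ and $Y_j = 1 - y_j$, and we set $Q_0 = 0$.
Let
\[
\Delta_k(Y) := \sum_{J \subseteq [k]} \, \prod_{j \in J} (-X_j Y) \prod_{j \in J, \; j+1 \notin J} (1 - Q_j).
\]
The \defn{quantum double Grothendieck polynomial} of $w \in S_n$ is
\[
\GQ_w := \pi_{w w_0} \bigl( \Delta_{n-1}(Y_1) \Delta_{n-2}(Y_2) \dotsm \Delta_0(Y_n) \bigr).
\]
At $Q = 0$, it is the double Grothendieck polynomial of~\cite{BS20} with $\beta = -1$.

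It is convenient to work with a general three-term recurrence.
Let $a_1, a_2, \dotsc$ and $\kappa_1, \kappa_2, \dotsc$ be indeterminates, set $\kappa_0 = 0$, and define $p_i \in \ZZ[a, \kappa][Y]$ by $p_{-1} = 0$, $p_0 = 1$, and
\begin{equation}
\label{eq:recurrence}
p_i = (1 - a_i Y) \, p_{i-1} + \kappa_{i-1} a_i Y p_{i-2}.
\end{equation}
We put
\[
G_w := \pi_{w w_0} \bigl( p_{n-1}(Y_1) p_{n-2}(Y_2) \dotsm p_0(Y_n) \bigr).
\]

Two specializations will be used.
Let $u_k$ be obtained from $\Delta_k$ by setting $Q_k = 0$.
Separating the subsets $J$ that contain $k$ gives, for $k \geq 1$,
\begin{equation}
\label{eq:two_step}
\Delta_k = \Delta_{k-1} - (1 - Q_k) X_k Y u_{k-1},
\qquad\qquad
u_k = \Delta_{k-1} - X_k Y u_{k-1}.
\end{equation}
It follows that
\begin{equation}
\label{eq:u_Delta}
u_k = \Delta_k - \frac{Q_k}{1 - Q_k} (\Delta_{k-1} - \Delta_k),
\qquad\qquad
\Delta_k = u_k + Q_k X_k Y u_{k-1}.
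\end{equation}
Eliminating $u$ or $\Delta$ from~\eqref{eq:two_step}, we find that
\begin{align}
\label{eq:spec_Delta}
p_i &= \Delta_i && \text{when} & a_i &= X_i \frac{1 - Q_i}{1 - Q_{i-1}}, & \kappa_i &= Q_i,
\\
\label{eq:spec_u}
p_i &= u_i && \text{when} & a_i &= X_i, & \kappa_i &= Q_i \frac{X_i}{X_{i+1}}.
\end{align}
In particular, $G_w$ becomes $\GQ_w$ under~\eqref{eq:spec_Delta}.

\subsection{Quantum K-theory}

Let $\rr = (0 = r_0 < r_1 < \dotsb < r_s < n)$, and let $\Fl_{\rr}$ be the variety of flags in $\CC^n$ with these dimensions.
For $r \in \rr$, let $\cV_r$ be the tautological bundle of rank $r$.
The equivariant quantum K-theory ring $QK_T(\Fl_{\rr})$ has product $\star$ and quantum parameters $Q_{r_1}, \dotsc, Q_{r_s}$.
It has a basis of opposite Schubert classes $\cO^w$, indexed by the $w \in S_n$ whose descents lie in $\rr$.
The characters of the torus are denoted $e^{\epsilon_j}$, as in~\cite{AHMOX,MNS23}.
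For $0 \leq k < n$, put
\[
\lambda_k(Y) := \sum_{l \geq 0} (-Y)^l \, [\wedge^l \cV_r],
\qquad \text{where $r$ is the largest element of $\rr$ with $r \leq k$.}
\]
The following facts are needed only for Theorem~\ref{thm:partial}.

\begin{theorem}[{\cite{AHMOX,GMSXZZ,HK24,Kato19,MNS23}}]
\label{thm:quoted}
The following hold in $QK_T(\Fl_{\rr})$.
\begin{enumerate}
\item If $r < t$ are consecutive elements of $\rr$, then
\[
\lambda_t = \lambda_r \star \sum_{l=0}^{t-r} (-Y)^l [\wedge^l (\cV_t / \cV_r)] + \frac{Q_r}{1 - Q_r} (-Y)^{t-r} [\det (\cV_t / \cV_r)] \star (\lambda_r - \lambda_{r-1}),
\]
where the last term is omitted if $r = 0$.
\item The class $\cO^w$ is the value at $Y_j = e^{-\epsilon_j}$ of $\pi_{w w_0} \bigl( \lambda_{n-1}(Y_1) \star \dotsm \star \lambda_0(Y_n) \bigr)$.
\end{enumerate}
\end{theorem}

Part~(1) is the quantum K Whitney relation, conjectured in~\cite{GMSXZZ} and proved in~\cite{HK24}; see also~\cite{AHMOX}.
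For complete flags, part~(2) is~\cite[Thm.~2]{MNS23}, rewritten by means of~(1).
The general case follows, as in~\cite{AHMOX}, from Kato's theorem~\cite{Kato19} that the pushforward from complete flags to $\Fl_{\rr}$ extends to a homomorphism of quantum K-theory rings, taken with polynomial quantum parameters.
Indeed, this pushforward respects the classes $\cO^w$ and $\lambda_k$.

\section{The quantum Grothendieck colored model}
\label{sec:model}

We first define the model.
We then prove a branching rule for the polynomials $G_w$ and show that one column of the model implements it.

\subsection{The colored model}

Take an $n \times n$ grid, with rows numbered from the top and columns from the left.
A \defn{color} is an element of $[n]$.
A horizontal edge is labeled by a color or by $0$.
A vertical edge is labeled by a pair $(\alpha, S)$, where $\alpha$ is a color, $0$, or a symbol $\ast$, and $S$ is a set of colors.
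We think of pipes entering on the right and leaving at the bottom.
A color $\alpha$ is a falling pipe, the elements of $S$ are rising pipes, and $\ast$ marks the middle of a domino.
We allow $\alpha \in S$.
The \defn{load} of $(\alpha, S)$ is $|S| + 1$ if $\alpha = \ast$ and $|S|$ otherwise.

Consider a vertex with the labels
\[
\begin{array}{ccc}
 & (\alpha', S') & \\
b' & + & b \\
 & (\alpha, S) &
\end{array}
\]
where $b \notin S$.
Its \defn{pool} is the set of colors $P := (S \cup \{b\}) \setminus \{0\}$.
The vertex is \defn{admissible} if it appears in Table~\ref{tab:weights}.
If it lies in row $i$ and column $j$, its \defn{Boltzmann weight} is the entry of the table with $z = a_i Y_j$, multiplied by $\kappa_{i-1}^{\nu}$, where $\nu$ is the load of its top edge.
In words, the largest pipe of the pool leaves the pool and acts as the pipe entering from the right in the six-vertex model, unless the vertex is a \defn{lift} $\vx{l}_1$ or $\vx{l}_2$.
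All other pipes of the pool keep rising.

\begin{table}
\[
\begin{array}{l@{\qquad}l@{\qquad}cccc@{\qquad}c}
\toprule
\text{pool} & \text{type} & \alpha & b' & \alpha' & S' & \text{weight} \\
\midrule
P = \emptyset & \vx{a}_1 \text{ (blank)} & 0 & 0 & 0 & \emptyset & 1 - z \\
 & \vx{b}_1 \text{ (vertical)} & c & 0 & c & \emptyset & 1 \\
 & \vx{c}_1 \text{ (elbow)} & 0 & c & c & \emptyset & z \\
 & \vx{d}_1 \text{ (domino, lower half)} & 0 & 0 & \ast & \emptyset & z \\
 & \vx{d}_2 \text{ (domino, upper half)} & \ast & 0 & 0 & \emptyset & 1 \\
 & \vx{d}_3 \text{ (upper half with elbow)} & \ast & c & c & \emptyset & -1 \\
\midrule
\max P = m & \vx{b}_2 \text{ (horizontal)} & 0 & m & 0 & P \setminus \{m\} & 1 \\
 & \vx{c}_2 \text{ (elbow)} & m & 0 & 0 & P \setminus \{m\} & 1 \\
 & \vx{a}_2^{\dagger} \text{ (crossing)}, \; c > m & c & m & c & P \setminus \{m\} & 1 \\
 & \vx{a}_2 \text{ (bump)}, \; c > m & m & c & c & P \setminus \{m\} & -1 \\
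 & \vx{l}_1 \text{ (lift)} & 0 & 0 & 0 & P & -z \\
 & \vx{l}_2 \text{ (lift with elbow)} & 0 & c & c & P & z \\
\bottomrule
\end{array}
\]
\caption{The admissible vertices. Here $c$ is any color, subject to the stated inequalities.}
\label{tab:weights}
\end{table}

The \defn{quantum Grothendieck model} $\model_w$ has the following boundary conditions.
All left edges are $0$ and all top edges are $(0, \emptyset)$.
The bottom edge of column $j$ is $(j, \emptyset)$, and the right edge of row $i$ is $w(i)$.
A \defn{state} is a labeling of the remaining edges in which every vertex is admissible, and its weight is the product of the weights of its vertices.
The \defn{partition function} $Z(\model_w)$ is the sum of the weights of all states.

\begin{example}
\label{ex:312}
Let $w = 312$.
Column $3$ is forced and has weight $1$, and column $2$ has a vertex $\vx{c}_2$ in row $3$.
The vertices of column $2$ in rows $2$ and $1$ are $(\vx{b}_2, \vx{a}_1)$, $(\vx{l}_1, \vx{b}_2)$, or $(\vx{l}_2, \vx{c}_2)$, and each choice determines column $1$.
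Therefore
\begin{align*}
Z(\model_{312}) &= (1 - a_1 Y_1)(1 - a_1 Y_2) - \kappa_1 a_2 Y_2 + \kappa_1 a_2 Y_2 (1 - a_1 Y_1) \\
&= (1 - a_1 Y_1)(1 - a_1 Y_2) - \kappa_1 a_1 a_2 Y_1 Y_2,
\end{align*}
which equals $\pi(p_2 \otimes p_1) = G_{312}$.
\end{example}

A \defn{word} is a sequence $\bb = (b_1, \dotsc, b_i)$ of colors and zeros in which no color is repeated.
We use words to list horizontal labels from top to bottom, and we write $\ww = (w(1), \dotsc, w(n))$.
All operations on words are extended linearly.

Consider the top $i$ vertices of a single column with parameter $y$, so that $z = a_h y$ in row $h$.
Give it the top label $(0, \emptyset)$, the bottom label $(\alpha, S)$, and the right labels $\bb$.
Let $T^{\alpha, S} \bb$ be the sum, over all admissible labelings, of the weight times the sequence of left labels.
We write $T^{\alpha} = T^{\alpha, \emptyset}$.
For the empty word, $T^{\alpha, S}$ acts as the identity if $(\alpha, S) = (0, \emptyset)$ and as zero otherwise.
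Every vertex conserves colors.
Hence the words in $T^0 \bb$ and $T^{\ast} \bb$ have the same colors as $\bb$.
For a color $c$, we have $T^c \bb = 0$ unless $c$ occurs in $\bb$, and then the words in $T^c \bb$ have the remaining colors of $\bb$.

A rising pipe can be moved through the column in advance.
Let $e$ be a color that does not occur in a word of length $i$.
We define the \defn{lifting operator} $L_e$ to be zero on the empty word and, for $\bb'$ of length $i - 1$ and $b$ a color,
\[
L_e(\bb', 0) := (\bb', e),
\qquad\qquad
L_e(\bb', b) := \kappa_{i-1} \bigl( L_{\min(e,b)} \bb', \, \max(e,b) \bigr).
\]
Thus $L_e$ carries a color upward, always leaving the larger of two colors behind, and deposits it in the first empty row.

\begin{lemma}
\label{lemma:queue}
If $e \notin S$ and no element of $S \cup \{e\}$ occurs in $\bb$, then $T^{\alpha, S \cup \{e\}} \bb = T^{\alpha, S} L_e \bb$.
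\end{lemma}

\begin{proof}
We use induction on the length $i$ of $\bb$; both sides vanish if $i = 0$.
If $b_i = 0$, the lowest vertices on the two sides have the same pool and the same word above them, so the two sides agree.
If $b_i \neq 0$, the pools of the lowest vertices are $S \cup \{e, b_i\}$ and $S \cup \{\max(e, b_i)\}$.
These have the same maximum, so the admissible vertices correspond.
On the left side, the top set contains the additional color $\min(e, b_i)$ and the weight has an additional factor $\kappa_{i-1}$.
The induction hypothesis now gives the claim.
\end{proof}

\subsection{Strings and the $0$-Hecke algebra}

Let $R = \ZZ[a, \kappa, y]$, where $y$ is a new indeterminate.
A \defn{string} is a sequence of letters $[f]_c$ with $f \in R[Y]$ and $c$ a color.
If $c_1, \dotsc, c_k$ is the one-line notation of $\gamma \in S_k$, we define
\[
\val{[f_1]_{c_1} \dotsm [f_k]_{c_k}} := \pi_\gamma \bigl( f_1(Y_1) \dotsm f_k(Y_k) \bigr).
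\]
This is multilinear in the $f_j$.
So we may write $[F]_{c,c'}$ in place of two adjacent letters, where $F \in R[Y] \otimes R[Y]$.
In what follows, $U$ and $V$ are arbitrary strings for which the colors inside the brackets form a permutation.
The rule for $\pi_\gamma \pi_j$ says that
\begin{equation}
\label{eq:exchange}
\val{U [F]_{c',c} V} = \val{U [\pi F]_{c,c'} V} = \val{U [\pi F]_{c',c} V}
\qquad \text{if } c < c'.
\end{equation}
A word $\bb$ of length $i$ determines the string
\[
[\bb] := [p_{i-1}]_{b_i} \dotsm [p_1]_{b_2} [p_0]_{b_1},
\]
in which the letters with $b_j = 0$ are omitted.
If the colors of $\bb$ are $1, \dotsc, k$, we put $G_{\bb} := \val{[\bb]}$.
Note that $G_{\ww} = G_w$.

Set $\delta_i := p_{i-1} - p_i = a_i Y (p_{i-1} - \kappa_{i-1} p_{i-2})$ for $i \geq 1$.
By~\eqref{eq:pi_basic} and~\eqref{eq:recurrence}, we have
\begin{equation}
\label{eq:adjacent}
\pi(p_i \otimes p_{i-1}) = p_{i-1} \otimes p_{i-1} - \kappa_{i-1} a_i \, \pi(Y p_{i-1} \otimes p_{i-2}).
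\end{equation}
Since $a_i \pi(Y p_{i-1} \otimes p_{i-2}) = \pi(\delta_i \otimes p_{i-2})$, this can be rewritten as
\begin{equation}
\label{eq:collision}
\delta_i \otimes p_{i-1} = \bpi(p_i \otimes p_{i-1}) + \kappa_{i-1} \, \pi(\delta_i \otimes p_{i-2}).
\end{equation}

Let $t_i$ act on words, on the right, by sorting the entries in positions $i$ and $i+1$ into weakly increasing order.
For this purpose only, $0$ counts as larger than every color.
The $t_i$ satisfy the $0$-Hecke relations.
Put $\bt_i := t_i - 1$, and define
\begin{equation}
\label{eq:sigma}
\sigma_0 := 0,
\qquad\qquad
\sigma_i := \bt_i + \kappa_{i-1} t_i \sigma_{i-1} \bt_i.
\end{equation}
The element $\sigma_i$ involves only $t_1, \dotsc, t_i$.

\begin{lemma}
\label{lemma:hecke}
For $i \geq 1$, we have $\sigma_i^2 = -\sigma_i$ and $\sigma_i = \bt_i + \kappa_{i-1} t_i (1 + \sigma_{i-1}) \sigma_i$.
\end{lemma}

\begin{proof}
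Write $e = t_i$, $\bar e = \bt_i$, $s = \sigma_{i-1}$, and $\kappa = \kappa_{i-1}$, so that $\sigma_i = (1 + \kappa e s) \bar e$.
Since $\bar e e = 0$ and $\bar e^2 = -\bar e$, we have $\bar e \sigma_i = -\bar e$.
Hence $\sigma_i^2 = -\sigma_i$.

We next show by induction on $i$ that
\begin{equation}
\label{eq:star}
t_i \sigma_{i-1} \bt_i \sigma_{i-1} \bt_i = 0.
\end{equation}
This is clear for $i = 1$.
Assume it for $i$, and put $f = t_{i+1}$, $\bar f = \bt_{i+1}$, and $\omega = \bar e \bar f \bar e = \bar f \bar e \bar f$.
Then $f$ commutes with $s$, and we have $f \omega = 0$, $\omega \bar f = -\omega$, and $\bar e \bar f e = f \bar e \bar f$.
Therefore
\[
\bar e \bar f \sigma_i \bar f = \omega \bar f + \kappa \, \bar e \bar f e s \bar e \bar f = -\omega + \kappa \, f \bar e s \omega.
\]
Multiplying on the left by $f (1 + \kappa e s)$ gives
\[
f \sigma_i \bar f \sigma_i \bar f = -f \omega + \kappa \, f (\bar e - e) s \omega + \kappa^2 \, f e f s \bar e s \omega.
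\]
The first term is zero, and the second is $-\kappa s f \omega = 0$.
The third is $\kappa^2 e f (e s \bar e s \bar e) \bar f \bar e$, which vanishes by the induction hypothesis.
This proves~\eqref{eq:star}.

Finally, $s^2 = -s$ and~\eqref{eq:star} give
\[
e (1 + s) \sigma_i = e s \bar e + \kappa \bigl( e s \bar e + e s^2 \bar e + e s \bar e s \bar e \bigr) = e s \bar e,
\]
and the second identity follows from~\eqref{eq:sigma}.
\end{proof}

The purpose of $\sigma_i$ is to replace $p_i$ by $\delta_i$.

\begin{lemma}
\label{lemma:substitution}
Let $\bb$ be a word of length $i \geq 1$ and $c$ a color not in $\bb$.
Then
\[
\val{U [\delta_i]_c [\bb]} = \val{U [(\bb, c) \sigma_i]}.
\]
\end{lemma}

\begin{proof}
We use induction on $i$.
For words $\vv$ of length $i + 1$ with the same colors as $(\bb, c)$, put $M(\vv) := \val{U [\vv]}$.
Let $N(\vv)$ be obtained from this expression by replacing the letter $[p_i]_{v_{i+1}}$ with $[\delta_i]_{v_{i+1}}$ if $v_{i+1} \neq 0$, and let $N(\vv) := 0$ otherwise.
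We claim that
\begin{equation}
\label{eq:fixed_point}
N(\vv) = M(\vv \bt_i) + \kappa_{i-1} N\bigl( \vv t_i (1 + \sigma_{i-1}) \bigr).
\end{equation}
If $v_{i+1} = 0$, all three terms vanish.
If $v_{i+1} \neq 0$ and $v_i = 0$, then $N(\vv) = M(\vv \bt_i)$ by the definition of $\delta_i$, and the last term vanishes because $\vv t_i$ ends in $0$.
Otherwise, write $\vv t_i = (\vv', d, d')$, where $d < d'$ are colors.
By~\eqref{eq:collision} and~\eqref{eq:exchange},
\[
N(\vv) = M(\vv \bt_i) + \kappa_{i-1} \val{U [\delta_i]_{d'} [p_{i-2}]_d [\vv']}.
\]
If $i = 1$, this is~\eqref{eq:fixed_point} because $\kappa_0 = 0$.
If $i > 1$, we write $p_{i-2} = p_{i-1} + \delta_{i-1}$ and apply the induction hypothesis with $U [\delta_i]_{d'}$ in place of $U$.
This proves the claim.

By Lemma~\ref{lemma:hecke}, the function $\vv \mapsto M(\vv \sigma_i)$ also satisfies~\eqref{eq:fixed_point}.
So $D(\vv) := N(\vv) - M(\vv \sigma_i)$ satisfies $D(\vv) = \kappa_{i-1} D\bigl( \vv t_i (1 + \sigma_{i-1}) \bigr)$.
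Iterating, we see that the polynomial $D(\vv)$ is divisible by every power of $\kappa_{i-1}$, and hence is zero.
\end{proof}

\begin{lemma}
\label{lemma:lift}
Let $\bb$ be a word of length $i \geq 0$, let $c$ be a color not in $\bb$, and let $k$ be a color larger than $c$ and all colors of $\bb$.
Then
\[
\val{U [Y p_i]_k [p_{i-1}]_c [\bb]} = \val{U [Y p_i]_k [L_c \bb]}.
\]
\end{lemma}

\begin{proof}
We first show by induction on $i$ that the part of $(\bb, c) \sigma_i$ consisting of words that end in $0$ is $(L_c \bb, 0)$.
For $i = 0$, both are zero.
If $\bb = (\bb', 0)$, then $(\bb, c) \bt_i = (\bb', c, 0) - (\bb, c)$.
The second term of~\eqref{eq:sigma} contributes nothing, since $\bt_i$ annihilates words that end in $0$.
If $\bb = (\bb', b)$ with $b \neq 0$, then no word of $(\bb, c) \bt_i$ ends in $0$, and $(\bb, c) t_i = (\bb', \min(b,c), \max(b,c))$.
After we apply $\sigma_{i-1}$, the operator $\bt_i$ produces a final $0$ only from the words with $0$ in position $i$.
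By induction, these words make up $(L_{\min(b,c)} \bb', 0, \max(b,c))$.
So in both cases we obtain the recursion that defines $L_c$.

Both sides of the lemma vanish if $i = 0$.
For $i \geq 1$, write $p_{i-1} = p_i + \delta_i$ and apply Lemma~\ref{lemma:substitution}.
The left side becomes $\val{U [Y p_i]_k [(\bb, c)(1 + \sigma_i)]}$.
A word that ends in a color $d$ contributes a string containing $[Y p_i]_k [p_i]_d$.
Its value is zero by~\eqref{eq:exchange} and~\eqref{eq:pi_basic}, because $k > d$.
The remaining words give the right side.
\end{proof}

\subsection{The branching rule}

We can now match the vertices of Table~\ref{tab:weights} with operations on strings.

\begin{proposition}
\label{prop:column}
Let $\bb$ be a word of length $i \geq 0$, and suppose that the colors of $U$ and $\bb$ together are $1, \dotsc, k-1$.
After setting $Y_k = y$ on the left sides, we have
\begin{align}
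\val{U [p_i]_k [\bb]} &= \val{U [T^0 \bb]},
\tag{A}\label{eq:A} \\
\val{U [(y - Y) f]_k [\bb]} &= y \sum_{c} \val{U [f]_c [T^c \bb]} \qquad \text{for all } f \in R[Y],
\tag{B}\label{eq:B} \\
\val{U [Y p_{i-1}]_k [\bb]} &= y \val{U [T^{\ast} \bb]},
\tag{C}\label{eq:C}
\end{align}
where $c$ runs over the colors of $\bb$.
\end{proposition}

\begin{proof}
We prove the three identities together by induction on $i$.
For $i = 0$, they follow from $\val{U [f]_k} = f(Y_k) \val{U}$.
Let $i \geq 1$, write $\bb = (\bb', b_i)$, and put $z = a_i y$.
In each case, we expand the right side according to the vertex in row $i$, whose bottom set is empty.
Writing $Y = y - (y - Y)$ and using the induction hypotheses~\eqref{eq:A} and~\eqref{eq:B}, we have
\begin{equation}
\label{eq:dotted}
\val{U [Y p_{i-1}]_k [\vv]} = y \val{U [T^0 \vv]} - y \sum_c \val{U [p_{i-1}]_c [T^c \vv]}
\end{equation}
for every word $\vv$ of length $i - 1$ with the same colors as $\bb$.

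\emph{Case 1: $b_i = 0$.}
Here $[\bb] = [\bb']$ and the pool is empty.
For~\eqref{eq:A}, we rewrite~\eqref{eq:recurrence} as
\[
p_i = (1 - z) \, p_{i-1} + a_i (y - Y) \, p_{i-1} + \kappa_{i-1} a_i Y p_{i-2}.
\]
We apply~\eqref{eq:A}, \eqref{eq:B}, and~\eqref{eq:C} for $\bb'$ to the three terms, in this order.
They give the contributions of $\vx{a}_1$, $\vx{c}_1$, and $\vx{d}_1$, with weights $1 - z$, $z$, and $\kappa_{i-1} z$.
Identity~\eqref{eq:B} follows from~\eqref{eq:B} for $\bb'$, since the only available vertex is $\vx{b}_1$.
Identity~\eqref{eq:C} is~\eqref{eq:dotted} with $\vv = \bb'$, whose two terms are the contributions of $\vx{d}_2$ and $\vx{d}_3$.

\emph{Case 2: $b_i = m$ is a color.}
Here $[\bb] = [p_{i-1}]_m [\bb']$ with $m < k$, and the pool is $\{m\}$.
The left side of~\eqref{eq:C} vanishes by~\eqref{eq:exchange} and~\eqref{eq:pi_basic}.
The right side vanishes because no admissible vertex with a nonempty pool has $\alpha = \ast$.

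For~\eqref{eq:B}, put $F = f \otimes p_{i-1}$.
By~\eqref{eq:exchange} and~\eqref{eq:pi_leibniz}, the left side equals
\[
y \val{U [f]_m [p_{i-1}]_k [\bb']} + \val{U [(y - Y_2) \, \bpi F]_{m,k} [\bb']}.
\]
By~\eqref{eq:A} for $\bb'$, the first term is $y \val{U [f]_m [T^0 \bb']}$, which is the contribution of $\vx{c}_2$.
To treat the second term, we write $\bpi F$ as a sum of pure tensors and apply~\eqref{eq:B} for $\bb'$ to each of them.
The result is $y \sum_c \val{U [\bpi F]_{m,c} [T^c \bb']}$.
By~\eqref{eq:exchange}, the terms with $c < m$ vanish, and a term with $c > m$ equals
\[
y \val{U [f]_c [p_{i-1}]_m [T^c \bb']} - y \val{U [f]_m [p_{i-1}]_c [T^c \bb']}.
\]
These are the contributions of $\vx{a}_2^{\dagger}$ and $\vx{a}_2$.

By~\eqref{eq:exchange} and~\eqref{eq:adjacent}, the left side of~\eqref{eq:A} equals
\[
\val{U [p_{i-1}]_m [p_{i-1}]_k [\bb']} - \kappa_{i-1} a_i \val{U [Y p_{i-1}]_k [p_{i-2}]_m [\bb']}.
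\]
By~\eqref{eq:A} for $\bb'$, the first term is the contribution of $\vx{b}_2$.
By Lemma~\ref{lemma:lift} and~\eqref{eq:dotted}, the second term, including its sign, is
\[
-\kappa_{i-1} z \val{U [T^0 L_m \bb']} + \kappa_{i-1} z \sum_c \val{U [p_{i-1}]_c [T^c L_m \bb']}.
\]
Lemma~\ref{lemma:queue} gives $T^{\alpha} L_m \bb' = T^{\alpha, \{m\}} \bb'$, so these are the contributions of $\vx{l}_1$ and $\vx{l}_2$.
\end{proof}

Our main result follows by applying this proposition to each column.

\begin{theorem}
\label{thm:main}
Let $\bb$ be a word of length $n$ with colors $1, \dotsc, k$.
Then we have the branching rule
\begin{equation}
\label{eq:branching}
G_{\bb}(Y_1, \dotsc, Y_{k-1}, y) = G_{T^k \bb}(Y_1, \dotsc, Y_{k-1}).
\end{equation}
Consequently, $Z(\model_w) = G_w$ for every $w \in S_n$.
In particular, with the parameters~\eqref{eq:spec_Delta},
\[
Z(\model_w) = \GQ_w.
\]
\end{theorem}

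\begin{proof}
Suppose that $b_i = k$, and consider a column with bottom label $(k, \emptyset)$ and right labels $\bb$.
Since $k$ is the largest color, the vertices below row $i$ must be of type $\vx{b}_1$ or $\vx{a}_2^{\dagger}$, and the vertex in row $i$ must be of type $\vx{c}_2$.
All of these have weight $1$.
Hence
\[
T^k \bb = \bigl( T^0 (b_1, \dotsc, b_{i-1}), \, 0, \, b_{i+1}, \dotsc, b_n \bigr).
\]
We also have $[\bb] = U [p_{i-1}]_k [(b_1, \dotsc, b_{i-1})]$, where $U$ consists of the letters from the rows below $i$.
Thus~\eqref{eq:branching} is an instance of~\eqref{eq:A}.

Now apply~\eqref{eq:branching} with $y = Y_k$ for $k = n, n-1, \dotsc, 1$, starting from $\ww$.
We end with the word $(0, \dotsc, 0)$, whose polynomial is $1$, and its coefficient is $Z(\model_w)$.
\end{proof}

The polynomials $G_{\bb}$ are themselves of the form $G_w$.
Indeed, let $\ww$ be obtained by replacing the zeros of $\bb$ with $k+1, \dotsc, n$ from top to bottom.
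In each of the columns $n, \dotsc, k+1$, there is no empty row above the pipe that exits.
So these columns are forced and have weight $1$, and $G_w = G_{\bb}$.
We now show that no other choice of a column can give the same partial partition functions with boundedly many rising pipes.

\begin{proposition}
\label{prop:unbounded}
The coefficients in the branching rule~\eqref{eq:branching} are uniquely determined by the polynomials $G_{\bb}$.
For $n = 2m + 1$, the coefficient of $G_{(1, \dotsc, m, 0^{m+1})}$ in $G_{(0^m, 1, \dotsc, m+1)}$ is
\[
\prod_{i=m+1}^{2m} (-a_i y) \prod_{i=1}^{2m-1} \kappa_i^{\min(i, 2m-i)} \neq 0.
\]
So any column that realizes this rule must allow $m$ pipes to rise from row $m + 1$ to row $m$.
\end{proposition}

\begin{proof}
For uniqueness, it suffices to show that the $G_{\bb}$ with a fixed set of colors $[k]$ are linearly independent when $a_i = 1$ and $\kappa_i = 0$.
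Then $p_i = (1 - Y)^i$, and $G_{\bb}$ is a Grothendieck polynomial in the variables $1 - Y_j$.
Its permutation begins with the positions of $1, \dotsc, k$ in $\bb$ and is increasing afterwards.
These permutations are distinct, which proves independence.

For the stated coefficient, the vertex in row $2m+1$ is $\vx{c}_2$.
The left labels in rows $2m, \dotsc, m+1$ are zero, so all of these vertices are $\vx{l}_1$.
The $m$ rising pipes must then leave the pool one at a time, at vertices $\vx{b}_2$ in rows $m, \dotsc, 1$.
This is the only labeling, and it has the stated weight.
\end{proof}

\subsection{Bumpless pipe dreams}

We recall that a \defn{quantum bumpless pipe dream}~\cite{LOTRZ} is a tiling of the grid by blank tiles, vertical dominoes, and tiles containing a straight pipe, an elbow, or a crossing.
The pipes move left, up, or down, the pipe entering in row $i$ leaves in column $w(i)$, and no two pipes cross twice.
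A blank tile in position $(i,j)$ has weight $x_i - y_j$.
Each edge between rows $i$ and $i+1$ that lies inside a domino or carries a rising pipe contributes $q_i$.
Each noncrossing tile that a pipe enters from below contributes $-1$.
In this subsection, we put
\[
a_i = 1 - \epsilon x_i,
\qquad
Y_j = 1 + \epsilon y_j,
\qquad
\kappa_i = \epsilon^2 q_i.
\]
As $\epsilon \to 0$, the operator $\epsilon \pi_j$ tends to minus the usual divided difference in $y_j, y_{j+1}$.
Also, \eqref{eq:recurrence} becomes $\bar p_i = (x_i - y) \bar p_{i-1} + q_{i-1} \bar p_{i-2}$, where $\bar p_i = \lim \epsilon^{-i} p_i(1 + \epsilon y)$.
Hence $\epsilon^{-\ell(w)} G_w$ tends to the quantum double Schubert polynomial $\mathfrak{S}^q_w$ as defined in~\cite{LOTRZ}.

\begin{corollary}
\label{cor:qbpd}
The weight of every state of $\model_w$ has order at least $\ell(w)$ in $\epsilon$.
The states of order $\ell(w)$ correspond to the quantum bumpless pipe dreams of $w$, and their leading coefficients are the weights above.
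In particular, $\mathfrak{S}^q_w$ is the sum of these weights, which is the main theorem of~\cite{LOTRZ}.
\end{corollary}

\begin{proof}
Define the degree of $[p_{r_1}]_{c_1} \dotsm [p_{r_k}]_{c_k}$ to be $\sum r_j$ minus the number of inversions of $c_1, \dotsc, c_k$.
By Lemma~\ref{lemma:queue} and the proof of Proposition~\ref{prop:column}, a state encodes a sequence of moves from $[\ww]$, of degree $\ell(w)$, to the empty string.
For each move, we compare the order of its weight with the decrease in degree.
Both are $0$ for $\vx{b}_2$, both are $1$ for $\vx{a}_1$, and both are $2$ for a pair $\vx{d}_1, \vx{d}_2$.
Suppose that the operator $L_m$ following a vertex $\vx{l}_1$ passes $h$ colors, and that the carried color is the smaller one $h'$ times.
Then the order is $2h + 2$ and the decrease is $h + h' + 2$.
A vertex $\vx{c}_1$, together with the falling segment above it, has order $0$ and increases the degree by the number of bumps on that segment.
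Replacing $\vx{d}_2$ by $\vx{d}_3$, or $\vx{l}_1$ by $\vx{l}_2$, keeps the order and raises the degree by one more than the number of bumps on the new falling segment.

So the order of a state is at least $\ell(w)$.
Equality holds exactly when there is no vertex $\vx{a}_2$, $\vx{d}_3$, or $\vx{l}_2$ and every rising pipe is smaller than all the pipes that it passes.
In that case, two pipes cannot rise along the same edge, since the one lifted later would be larger than the other and would have to pass it.
A rising and a falling pipe cannot share an edge without a vertex $\vx{l}_2$.
We thus have a tiling in which, at each crossing, the pipe that arrives from the lower position has the smaller color.
When pipes are colored by their exit columns, this condition says that no two pipes cross twice.
Finally, the vertices $\vx{l}_1$ are the noncrossing tiles that a pipe leaves through the top.
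These are as numerous as the noncrossing tiles that a pipe enters from below, so the signs agree.
\end{proof}

\begin{remark}
\label{rem:classical}
Set $\kappa_i = 0$, $a_i = 1 + \beta x_i$, and $Y_j = 1 + \beta y_j$.
Then $G_w$ is $(-\beta)^{\ell(w)}$ times the double $\beta$-Grothendieck polynomial.
Only states in which every load is zero survive, and these are the states of~\cite{BS20}, with our color $j$ being their $c_j$.
The weights agree with theirs except for the signs of $\vx{a}_1$ and $\vx{a}_2$.
By the preceding proof, the number of vertices $\vx{a}_1$ exceeds the number of vertices $\vx{a}_2$ by $\ell(w)$.
Thus Theorem~\ref{thm:main} specializes to~\cite[Thm.~3.4]{BS20}.
\end{remark}

\section{The polynomial model}
\label{sec:polynomial}

The parameters~\eqref{eq:spec_Delta} are not defined at $Q_i = 1$, although $\GQ_w$ is.
In this section, we use the parameters~\eqref{eq:spec_u} instead and compensate on the right boundary.

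\subsection{Changing the boundary}

For $v \in S_n$, let $\widetilde{Z}(\vv)$ be the partition function of $\model_v$ with the parameters~\eqref{eq:spec_u}.
We extend $\widetilde{Z}$ linearly.
From now on, $\sigma_i$ denotes the element~\eqref{eq:sigma} with $\kappa_j = Q_j$.
The \defn{boundary operator} is
\[
\mathsf{E} := (1 + Q_{n-1} \sigma_{n-1}) \dotsm (1 + Q_2 \sigma_2)(1 + Q_1 \sigma_1).
\]
Explicitly, we have
\[
1 + Q_i \sigma_i = 1 + \sum_{j=1}^{i} Q_j \dotsm Q_i \; t_i \dotsm t_{j+1} \, \bt_j \bt_{j+1} \dotsm \bt_i.
\]
So each factor of $\mathsf{E}$ may be drawn as one more column to the right of the grid, in which a pipe may rise from row $i + 1$ to row $j$ and a pipe then falls back to row $i + 1$.

\begin{theorem}
\label{thm:polynomial}
For every $w \in S_n$, we have
\[
\GQ_w = \widetilde{Z}(\ww \mathsf{E}).
\]
The coefficients of $\ww \mathsf{E}$ and the weights of all states on the right side lie in $\ZZ[X, Y, Q]$.
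\end{theorem}

\begin{proof}
Write $[\bb]^{\Delta}$ and $[\bb]^u$ for the string $[\bb]$ formed with $p = \Delta$ and $p = u$, respectively.
Put
\[
\mathsf{M}_i := \Bigl( 1 - \frac{Q_1}{1 - Q_1} \sigma_1 \Bigr) \dotsm \Bigl( 1 - \frac{Q_i}{1 - Q_i} \sigma_i \Bigr).
\]
We claim that $\val{U [\bb]^u} = \val{U [\bb \mathsf{M}_i]^{\Delta}}$ for every word $\bb = (\bb', c)$ of length $i + 1$ with no zeros.
This is clear for $i = 0$.
For $i \geq 1$, induction shows that the left side is $\val{U [u_i]_c [\bb' \mathsf{M}_{i-1}]^{\Delta}}$.
The claim then follows from the first identity in~\eqref{eq:u_Delta} and Lemma~\ref{lemma:substitution}, specialized by~\eqref{eq:spec_Delta}.

Since $\sigma_i^2 = -\sigma_i$, the inverse of $1 - \frac{Q_i}{1 - Q_i} \sigma_i$ is $1 + Q_i \sigma_i$.
Hence $\mathsf{E} \mathsf{M}_{n-1} = 1$, and
\[
\GQ_w = \val{[\ww \mathsf{E} \mathsf{M}_{n-1}]^{\Delta}} = \val{[\ww \mathsf{E}]^u} = \widetilde{Z}(\ww \mathsf{E}),
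\]
where the last equality is Theorem~\ref{thm:main} specialized by~\eqref{eq:spec_u}.

The coefficients of $\ww \mathsf{E}$ clearly lie in $\ZZ[Q]$.
An edge of load $\nu$ between rows $i$ and $i + 1$ contributes $Q_i^{\nu} X_i^{\nu} X_{i+1}^{-\nu}$ to the weight of a state.
We move $X_i^{\nu}$ to the vertex above the edge and $X_{i+1}^{-\nu}$ to the vertex below it.
A vertex in row $i$ then receives $X_i^{\nu - \nu'}$, where $\nu$ and $\nu'$ are the loads of its bottom and top edges.
By Table~\ref{tab:weights}, we have $\nu' \leq \nu + 1$, and equality can hold only for $\vx{d}_1$, $\vx{l}_1$, and $\vx{l}_2$.
The entries of these vertices are $\pm X_i Y_j$, so every vertex now has a polynomial weight.
\end{proof}

\begin{example}
For $n = 3$, we have
\[
\mathsf{E} = (1 - Q_1)(1 - Q_2) + Q_1 (1 - Q_2) \, t_1 + (1 - Q_1) Q_2 \, t_2 + Q_1 Q_2 \, t_1 t_2 t_1.
\]
Hence $\GQ_{312} = (1 - Q_1) \widetilde{Z}(3,1,2) + Q_1 (1 - Q_2) \widetilde{Z}(1,3,2) + Q_1 Q_2 \widetilde{Z}(1,2,3)$.
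The three partition functions are $(1 - X_1 Y_1)(1 - X_1 Y_2) - Q_1 X_1^2 Y_1 Y_2$, $\; 1 - X_1 X_2 Y_1 Y_2$, and $1$.
So
\[
\GQ_{312} = \bigl( 1 - (1 - Q_1) X_1 Y_1 \bigr) \bigl( 1 - (1 - Q_1) X_1 Y_2 \bigr) - Q_1 (1 - Q_2) X_1 X_2 Y_1 Y_2,
\]
in agreement with Example~\ref{ex:312}.
\end{example}

\subsection{Partial flag varieties}

Fix $\rr = (0 = r_0 < r_1 < \dotsb < r_s < n)$.
For consecutive elements $r < t$ of $\rr$ and $1 \leq l \leq t - r$, define
\[
E_{t,l} := (1 - Q_t) X_t X_{t-1} \dotsm X_{t-l+1}.
\]
These elements are algebraically independent over $A := \ZZ[Q_r, (1 - Q_r)^{-1} \mid r \in \rr]$.

\begin{theorem}
\label{thm:partial}
Let $w \in S_n$ have all of its descents in $\rr$.
In the polynomial model, set $Q_k = 1$ for every $k \notin \rr$.
Then $\widetilde{Z}(\ww \mathsf{E})$ is a polynomial over $A$ in the $E_{t,l}$ and the $Y_j$.
Its image in $QK_T(\Fl_{\rr})$ under
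\[
E_{t,l} \longmapsto [\wedge^l (\cV_t / \cV_r)],
\qquad\qquad
Y_j \longmapsto e^{-\epsilon_j}
\]
is the Schubert class $\cO^w$.
\end{theorem}

\begin{proof}
By~\eqref{eq:two_step}, the specialization gives $\Delta_k = \Delta_{k-1}$ for $k \notin \rr$.
Let $r < t$ be consecutive elements of $\rr$.
Then~\eqref{eq:two_step} reads
\[
\Delta_t = \Delta_r - (1 - Q_t) X_t Y u_{t-1},
\qquad\qquad
u_k = \Delta_r - X_k Y u_{k-1} \quad (r < k < t).
\]
We substitute the second relation into the first repeatedly, until only $u_r$ remains.
We then use~\eqref{eq:u_Delta} for $u_r$ if $r > 0$, and $u_0 = \Delta_0$ if $r = 0$.
With $E_{t,0} = 1$, the result is
\[
\Delta_t = \Delta_r \sum_{l=0}^{t-r} (-Y)^l E_{t,l} + \frac{Q_r}{1 - Q_r} (-Y)^{t-r} E_{t,t-r} \, (\Delta_r - \Delta_{r-1}).
\]
This is the recurrence of Theorem~\ref{thm:quoted}(1).
By induction on $k$, the coefficients of each $\Delta_k$ with $k < n$ are polynomials over $A$ in the $E_{t,l}$, and the stated substitution for the $E_{t,l}$ sends $\Delta_k$ to $\lambda_k$.

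The identity of Theorem~\ref{thm:polynomial} involves only polynomials, so it remains valid after the specialization.
Thus $\widetilde{Z}(\ww \mathsf{E}) = \pi_{w w_0} \bigl( \Delta_{n-1}(Y_1) \dotsm \Delta_0(Y_n) \bigr)$ is a polynomial of the required form.
Its image is $\cO^w$ by Theorem~\ref{thm:quoted}(2).
\end{proof}

\end{document}
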